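\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{Rank one transformations that are determined by the Kakutani class of their Cartesian square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We construct rank one transformations $T$ such that, for an arbitrary $S$, the square $S\times S$ is Kakutani equivalent to $T\times T$ only if $S$ is isomorphic to $T$. More generally, every Kakutani class of zero entropy contains a $T$ such that any Kakutani equivalence between $T^{\times d}$, $d\ge2$, and a nontrivial product of totally ergodic transformations comes from isomorphisms of the factors.
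\end{abstract}

\section{Introduction}
This paper is about the behaviour of Cartesian products under Kakutani equivalence. All transformations are invertible and preserve a standard probability measure. Two ergodic aperiodic transformations are \emph{Kakutani equivalent} if they have isomorphic induced maps, and an isomorphism between induced maps is called a \emph{Kakutani equivalence}. J.~Feldman \cite{Fel} and A.~Katok \cite{Kat} described the class of the irrational rotations. Its members are the loosely Bernoulli transformations of zero entropy, which we call LB. Aperiodic factors of LB transformations are LB, and so are all ergodic toral translations and all rank one maps \cite{Kat,ORW}. In particular the Kakutani class of a rank one map $T$ says nothing about $T$.

The class of $T\times T$ does say something. D.~Ornstein, D.~Rudolph and B.~Weiss \cite{ORW} used the random spacers of \cite{Orn} to obtain a rank one map whose square is not LB, whereas M.~Gerber \cite{Ger} obtained a mixing one whose square is LB. A.~Kanigowski and T.~de la Rue \cite{KR} found two staircase transformations with a non-LB product. M.~Ratner proved that horocycle flows are LB \cite{Rat78}, that their squares are not \cite{Rat79}, and that their distinct Cartesian powers are inequivalent \cite{Rat81}. Her invariant was later estimated for unipotent flows \cite{KVW} and for products of special flows \cite{Wei}. The strongest result in this direction is due to E.~Lindenstrauss and D.~Wei \cite{LW}: a Kakutani equivalence between two non-LB unipotent flows on quotients of semisimple groups, for instance between two products of horocycle flows, is cohomologous to an isomorphism after a normalization of speed.

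These results compare two systems taken from one explicit family. We show that the class of $T\times T$ can determine $T$ up to isomorphism among \emph{all} transformations. This is a Kakutani version of J.-P.~Thouvenot's question whether an isomorphism of $S\times S$ with $T\times T$ forces $S\cong T$. For positive answers to that question in special classes see \cite{dJR,Kul,Ryz}.

\subsection{Statement of the main results}
For a finite set $I$ we write $T^{\times I}$ for the product of copies of $T$ indexed by $I$, and $T^{\times d}$ when $I=\{1,\dots,d\}$. The following name is suggested by rigidity theorems for products in orbit equivalence, such as \cite{MS}.

\begin{definition}\label{def:sr}
A nontrivial weakly mixing transformation $T$ is \emph{product superrigid} if the following holds for all $d,k\ge2$ and all nontrivial totally ergodic transformations $U_1,\dots,U_k$ whose product is ergodic. Every Kakutani equivalence $\Phi$ from $U_1\times\dots\times U_k$ to $R=T^{\times d}$ has the form
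\[
\Phi(u_1,\dots,u_k)=R^{\alpha(u_1,\dots,u_k)}\bigl(F_1(u_1),\dots,F_k(u_k)\bigr),
\]
where $\alpha$ is a measurable integer valued function, $\{1,\dots,d\}=I_1\sqcup\dots\sqcup I_k$, and $F_l$ is an isomorphism from $U_l$ onto $T^{\times I_l}$.
\end{definition}

Total ergodicity cannot be dropped. If $U$ is the tower of constant height $2$ over $T$ and $V(x,y)=(y,Tx)$, then $U\times V$ induces $T^{\times3}$.

Our rank one examples come from Ornstein's random construction \cite{Orn}, with a larger range for the spacers. Fix integers $p_n\ge2$ and $t_n\ge1$, and put
\begin{equation}\label{eq:heights}
h_1=1,\qquad H_n=h_n+t_n,\qquad h_{n+1}=p_nH_n .
\end{equation}
The tower of stage $n+1$ consists of $p_n$ consecutive \emph{slots} of height $H_n$. The tower of stage $n$ is cut into $p_n$ equal parts, and the $j$-th part is placed in the $j$-th slot, $\theta_n(j)$ levels above the bottom of the slot. All other levels are spacers. The \emph{offsets} $\theta_n(j)$ are independent and uniform on $\{0,\dots,t_n\}$.

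\begin{theorem}\label{thm:rank}
Let $0<\gamma<\gamma'<1$. Assume that $h_n^\gamma\le t_n\le h_n^{\gamma'}$ and $p_n\ge h_n$ for all large $n$, and that $p_n\ge\exp(h_n^3)$ for infinitely many $n$. Then almost surely the resulting rank one transformation is product superrigid.
\end{theorem}

The same construction works over any base of zero entropy.

\begin{theorem}\label{thm:class}
A Kakutani class contains a product superrigid transformation if and only if its members have zero entropy.
\end{theorem}

If $S\times S$ is ergodic then $S$ is weakly mixing, hence totally ergodic. So the case $d=k=2$ gives:

\begin{corollary}
Every Kakutani class of zero entropy contains a weakly mixing $T$ such that, for any transformation $S$, the square $S\times S$ is Kakutani equivalent to $T\times T$ if and only if $S$ is isomorphic to $T$. In the LB class, $T$ can be taken of rank one.
\end{corollary}

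The proof also applies to factor maps. Say that $R$ is a \emph{Kakutani factor} of $W$ if it is a factor of a transformation Kakutani equivalent to $W$. The results of \cite{ORW,KR} quoted above say that certain products of two rank one maps are not Kakutani factors of one LB transformation. We obtain such a statement for any number of factors.

\begin{corollary}\label{cor:dim}
The transformations $T$ constructed for Theorems \ref{thm:rank} and \ref{thm:class} almost surely have the following property. If $d\ge2$ and $T^{\times d}$ is a Kakutani factor of an ergodic product of $k$ totally ergodic LB transformations, then $k\ge d$ and $T$ is LB.
\end{corollary}

Here is the idea of the proof. Let $(x,y)$ be the image of a point $(u,v)$ of $U\times V$, and let $D_n(u,v)$ be the difference between the levels of $x$ and $y$ in the tower of stage $n$. First we show that $D_n$ can be read from words of length $h_n$ attached to $u$ and to $v$. This step counts matched times stage by stage with summable losses, as in \cite{Rat79} and \cite[Proposition 4.1]{KR}. The main new step looks at $M^2$ orbits $(u_k,v_l)$ at once. Their values of $D_n$ are described by only $2M$ words, which is too little information to produce $M^2$ unrelated pieces of the random sequence $\theta_n$. Hence the slot of $x$ is almost determined by $u$ or by $v$, and so is the slot of $y$. This gives $D_{n+1}(u,v)=f(u)+g(v)$ on a set which is small, but large enough for the corresponding four point identity to survive at all later stages. The main step needs random spacers and very large cuts, so it does not apply to staircase transformations.

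\section{Basic definitions}

\subsection{Towers with random spacers}\label{sec:towers}
Let $p_n,t_n,h_n,H_n$ be as in \eqref{eq:heights}, and put $q_n=p_1\cdots p_{n-1}$. Note that $h_{n+1}\ge2h_n$. The remaining \emph{data} of the construction are:
\begin{itemize}
\item an ergodic transformation $T_0$ of $(Y,\mu_0)$ and sets $Y=B_1\supset B_2\supset\cdots$ with $B_n=\bigsqcup_{0\le j<p_n}T_0^{jq_n}B_{n+1}$;
\item finite sets $\Lambda_n$ of \emph{labels} and measurable maps $w_n:B_{n+1}\to\Lambda_n$.
\end{itemize}
A \emph{column} of stage $n$ is a pair $c=(w,j)$ made of a label $w\in\Lambda_n$ and a slot $j\in\{0,\dots,p_n-1\}$. Choose offsets $\theta_n(c)$ uniformly in $\{0,\dots,t_n\}$, independently for all $n$ and $c$.

Let $\cT_n=B_n\times\{0,\dots,h_n-1\}$, with the product of $\mu_0$ and the counting measure. We embed $\cT_n$ in $\cT_{n+1}$ by the measure preserving map
\[
(T_0^{jq_n}b,\,r)\longmapsto\bigl(b,\ jH_n+\theta_n(w_n(b),j)+r\bigr),\qquad b\in B_{n+1}.
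\]
The mass of $\cT_n$ is $\prod_{k<n}(1+t_k/h_k)$, which is bounded under (H1) below. Let $\mu$ be the normalized measure on $X=\bigcup_n\cT_n$, and let $T(b,r)=(b,r+1)$ whenever $r<h_n-1$. This defines a transformation of $(X,\mu)$ which induces $T_0$ on $\cT_1=Y$. So $T$ is ergodic, aperiodic and Kakutani equivalent to $T_0$.

For $x=(b,r)\in\cT_n$ put $r_n(x)=r$. For $x=(b,r)\in\cT_{n+1}$ put $j_n(x)=\lfloor r/H_n\rfloor$ and $c_n(x)=(w_n(b),j_n(x))$. Then
\begin{equation}\label{eq:levels}
r_{n+1}(x)=j_n(x)H_n+\theta_n(c_n(x))+r_n(x)\qquad(x\in\cT_n).
\end{equation}
Each value of $r_n$ has measure at most $1/h_n$, and each value of $j_n$ has measure at most $1/p_n$. A relation involving an undefined quantity is regarded as false. A \emph{passage} through $\cT_n$ is an orbit segment $\{b\}\times\{0,\dots,h_n-1\}$.

Stage $n$ is called \emph{long} if $|\Lambda_n|=1$ and $p_n\ge\exp(h_n^3)$. At a long stage we identify columns with slots.

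\begin{definition}
The data are \emph{admissible} if:
\begin{itemize}
\item[\rm(H1)] for some $0<\gamma<\gamma'<1$ and all large $n$ we have $h_n^\gamma\le t_n\le h_n^{\gamma'}$, $p_n\ge h_n$ and $\log|\Lambda_n|\le p_n/h_n$;
\item[\rm(H2)] infinitely many stages are long;
\item[\rm(H3)] for every choice of offsets there is a set of full measure in $X$ in which any two points with the same $c_n$ for all large $n$ lie on one $T$-orbit.
\end{itemize}
\end{definition}

To obtain the transformations of Theorem \ref{thm:rank}, let $T_0$ be the odometer on $\prod_n\{0,\dots,p_n-1\}$, let $B_n$ be the set where the first $n-1$ digits vanish, and take $|\Lambda_n|=1$. These data are admissible: if $x=(b,r)\in\cT_n$, then the slots $j_k(x)$, $k\ge n$, are the digits of $b$, which gives (H3). For Theorem \ref{thm:class} we use the following lemma, proved in Section \ref{sec:data}.

\begin{lemma}\label{lem:data}
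Every Kakutani class of zero entropy contains the transformation $T_0$ of some admissible data.
\end{lemma}

\subsection{Kakutani maps}\label{sec:maps}
Let $W$ on $(Z,\nu)$ and $R$ on $(\Omega,\rho)$ be ergodic, with $R$ aperiodic. A \emph{Kakutani map} from $W$ to $R$ is a measurable $\Phi:Z\to\Omega$ such that $\Phi_*\nu\ll\rho$ and
\[
\Phi(Wz)=R^{\tau(z)}\Phi(z)
\]
for an integrable function $\tau:Z\to\{0,1,2,\dots\}$, called the \emph{clock}. We put $\lambda=\int\tau\,d\nu$ and $\tau_N=\sum_{0\le i<N}\tau\circ W^i$. Since $\Phi$ is not constant, $\lambda>0$.

The set $\{(z,i):0\le i<\tau(z)\}$ is a tower of mass $\lambda$ over the map induced by $W$ on $\{\tau>0\}$. The map $(z,i)\mapsto R^i\Phi(z)$ is equivariant. It sends the measure of the tower to an absolutely continuous invariant measure, which by ergodicity is $\lambda\rho$. Hence $R$ is a Kakutani factor of $W$, and
\begin{equation}\label{eq:density}
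\Phi_*\nu\le\lambda\rho\qquad\text{if }\tau\ge1 .
\end{equation}

Conversely, let $\Phi:A\to B$ be a Kakutani equivalence. Extend it by $\Phi(z)=\Phi(W^iz)$, where $i\ge0$ is the first time with $W^iz\in A$. The extension is a Kakutani map, because its clock is zero outside $A$ and is the return time of $\Phi(z)$ to $B$ on $A$. On a set of full measure, $\Phi(z)$ and $\Phi(z')$ lie on one orbit if and only if $z$ and $z'$ do. Composing with a factor map, we see that every aperiodic Kakutani factor is given by a Kakutani map.

All results of the introduction will be deduced from the next theorem.

\begin{theorem}\label{thm:maps}
For admissible data, almost surely $T$ is weakly mixing and has the following property. Let $d\ge2$ and $R=T^{\times d}$. Let $U,V$ be totally ergodic with $U\times V$ ergodic, and let $\Phi$ be a Kakutani map from $U\times V$ to $R$. Then $\Phi(u,v)=R^{\alpha(u,v)}\Psi(u,v)$, where $\alpha$ is measurable and integer valued and one of the following holds:
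\begin{itemize}
\item[\rm(a)] $\Psi$ depends only on $u$ and is a Kakutani map from $U$ to $R$;
\item[\rm(b)] $\Psi$ depends only on $v$ and is a Kakutani map from $V$ to $R$;
\item[\rm(c)] $\lambda$ is an integer, $\{1,\dots,d\}=I\sqcup J$ with $I,J$ nonempty, and $\Psi(u,v)=(F(u),F'(v))$, where $F$ and $F'$ are factor maps from $U$ onto $(T^\lambda)^{\times I}$ and from $V$ onto $(T^\lambda)^{\times J}$.
\end{itemize}
\end{theorem}

\section{Preliminary lemmas}
In Sections \ref{sec:comb} and \ref{sec:wm} the data are admissible, and we drop the index $n$ from $p,t,h,H,\theta$ when there is no ambiguity. Randomness of the offsets is used only in Lemmas \ref{lem:chain}, \ref{lem:config} and \ref{lem:wm}.

\subsection{Two combinatorial lemmas on the offsets}\label{sec:comb}
An $8$-tuple $(a_1,\dots,a_4,b_1,\dots,b_4)$ of columns of stage $n$ is \emph{balanced} if $(a_1,\dots,a_4)$ is a permutation of $(b_1,\dots,b_4)$. A \emph{chain} is a sequence of unbalanced $8$-tuples along which each of the eight entries keeps its label and strictly increases its slot. Put $\eta_n=t_n^{-1/1000}$. By (H1), for some constant $C$ and all large $n$,
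\begin{equation}\label{eq:tail}
\sum_{m>n}\eta_m\le C\,h_{n+1}^{-\gamma/1000}\le C\,p_n^{-\gamma/1000}.
\end{equation}

\begin{lemma}\label{lem:chain}
Almost surely, for all large $n$, every chain of stage $n$ along which $\sum_i\theta(a_i)-\sum_i\theta(b_i)$ is constant modulo $H$ has fewer than $\eta_np_n$ terms.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\eta_np\rceil$. For large $n$ we have $\ell\ge h^{0.999}\ge\log H$ and $\ell\ge\log|\Lambda_n|$. So the number of ways to choose a chain with $\ell$ terms and a residue modulo $H$ is at most
\[
H\,|\Lambda_n|^8\binom p\ell^8\le e^{9\ell}(e/\eta_n)^{8\ell}=e^{17\ell}\,t^{0.008\ell}.
\]
Fix such a choice. Each term of the chain gives a nonzero linear form in at most $8$ offsets, with coefficients of absolute value at most $4$. Since $4t<H$, the form has the chosen residue with probability at most $1/t$. Each offset occurs in at most $8$ of the forms, so we can greedily select at least $\ell/64$ forms with disjoint sets of variables. These are independent. The probability that the conclusion fails at stage $n$ is therefore at most $(e^{17}t^{0.008-1/64})^\ell$, which is summable in $n$. We conclude by the Borel--Cantelli lemma.
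\end{proof}

The second lemma says that many disjoint pieces of $\theta_n$, arranged in a square array, cannot be computed from short descriptions of the two indices of the array. At a long stage $n$ put
\[
M=h_n,\qquad L=\bigl\lceil\exp\bigl((\log p_n)^{2/3}\bigr)\bigr\rceil .
\]
For large long stages,
\begin{equation}\label{eq:L}
L\ge e^{M^2},\qquad L\ge\log p,\qquad\text{and}\qquad L,M,H\le p^{o(1)} .
\end{equation}
Given an integer $K\ge2$, a \emph{$K$-configuration} consists of:
\begin{itemize}
\item a set $\Sigma\subset\{1,\dots,M\}^2$ with $|\Sigma|\ge M^2/5$;
\item words $\mathbf u_1,\dots,\mathbf u_M,\mathbf v_1,\dots,\mathbf v_M:\{0,\dots,L-1\}\to\{1,\dots,K^M\}$ and a function $G:\{1,\dots,K^M\}^2\to\Z/H\Z$;
\item for each $e\in\Sigma$, a residue $d_e\in\Z/H\Z$ and two intervals $I_e,J_e$ of $KL$ slots, such that the $I_e$ are pairwise disjoint and disjoint from all the $J_{e'}$;
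\item for each $e\in\Sigma$, a sequence of at least $L/2$ triples $(s,a,b)\in\{0,\dots,L-1\}\times I_e\times J_e$ which is strictly increasing in each coordinate.
\end{itemize}
The configuration is \emph{satisfied} if, for each $e=(k,l)\in\Sigma$ and each of its triples,
\begin{equation}\label{eq:config}
\theta(a)-\theta(b)+G\bigl(\mathbf u_k(s),\mathbf v_l(s)\bigr)\equiv d_e\pmod H .
\end{equation}

\begin{lemma}\label{lem:config}
Almost surely, for each $K$, only finitely many long stages have a satisfied $K$-configuration.
\end{lemma}

\begin{proof}
An increasing sequence of triples is determined by its three projections. So the number of configurations is at most
\[
2^{M^2}\cdot K^{2M^2L}\cdot H^{K^{2M}}\cdot\bigl(Hp^2\,2^{(2K+1)L}\bigr)^{M^2}.
\]
By \eqref{eq:L}, for large $n$ this is at most $\exp(C_KM^2L)$, with $C_K$ depending only on $K$. Fix a configuration and condition on the offsets outside $\bigcup_eI_e$. There are at least $M^2L/10$ equations \eqref{eq:config}. Each prescribes the value of one remaining offset $\theta(a)$, and no $a$ occurs twice. So the configuration is satisfied with probability at most $t^{-M^2L/10}$. Since $t_n\to\infty$, the total probability is eventually below $e^{-M^2L}$, which is summable.
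\end{proof}

\subsection{Weak mixing}\label{sec:wm}
Fix an increasing sequence of finite partitions $\cP_n$ of $Y$ which separates points, with $|\cP_n|\le2^n$.

\begin{lemma}\label{lem:wm}
Almost surely $T$ is weakly mixing.
\end{lemma}

\begin{proof}
Let $n$ be long. Partition $B_n$ according to the word of length $h$ whose $r$-th letter is the atom of $\cP_n\cup\{X\setminus Y\}$ containing $(b,r)$. This partition $\cQ_n$ depends only on the offsets of earlier stages, and $|\cQ_n|\le(2^n+1)^h=p^{o(1)}$. For $b\in B_{n+1}$ write $b_j=T_0^{jq_n}b$. Let $\pi_j(Q,Q')$ be the proportion of $b\in B_{n+1}$ with $b_j\in Q$ and $b_{j+1}\in Q'$. For $Q,Q'\in\cQ_n$ and $0\le a,a'\le t$, consider
\begin{equation}\label{eq:equi}
\frac1p\sum_{j=0}^{p-2}\pi_j(Q,Q')\Bigl(\mathbf 1_{\{\theta(j)=a,\ \theta(j+1)=a'\}}-\frac1{(t+1)^2}\Bigr).
\end{equation}
Given the earlier offsets, this variable has mean zero and variance at most $3/p$. There are $p^{o(1)}$ such variables. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely they are all at most $p^{-1/4}$ in absolute value at all large long stages. Fix such offsets.

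Suppose that $f\circ T=\zeta f$ with $|f|=1$ and $\zeta\ne1$. Let $f_n$ be the conditional expectation of $f|_Y$ with respect to $\cP_n$. For $b\in B_n$ put
\[
g_n(b)=\frac1{q_n}\sum_{r:\,(b,r)\in Y}\zeta^{-r}f_n(b,r).
\]
Then $g_n$ is $\cQ_n$-measurable and $|g_n|\le1$. The same sum with $f$ in place of $f_n$ equals $f(b,0)$. So the mean of $|g_n(b)-f(b,0)|$ over $B_n$ is at most $\|f-f_n\|_{L^1(\mu_0)}$, which tends to $0$. Let
\[
\Xi_n=\frac1p\sum_{j=0}^{p-2}\zeta^{\theta(j+1)-\theta(j)}\int_{B_{n+1}}g_n(b_j)\,\overline{g_n(b_{j+1})}\,db,
\]
where $db$ is normalized. Since $f(b_{j+1},0)=\zeta^{H+\theta(j+1)-\theta(j)}f(b_j,0)$, we have $|\Xi_n|\to1$. But the bound on \eqref{eq:equi} gives
\[
|\Xi_n|\le\Bigl|\frac1{t+1}\sum_{a=0}^t\zeta^a\Bigr|^2+p^{-1/4+o(1)}\longrightarrow0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:data}}\label{sec:data}
It is classical that every ergodic aperiodic transformation induces one which has the dyadic odometer as a factor. We recall the argument. Suppose that the map induced on $A_k$ is a tower of constant height $2^k$. By Rokhlin's lemma for the map induced on the base, we can discard a proportion at most $2^{-k-2}$ of its vertical orbit segments and group the others in consecutive pairs. This gives $A_{k+1}$. Starting from the whole space, we get a set $\bigcap_kA_k$ of positive measure, on which the levels modulo $2^k$ define the factor.

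So the given class contains a zero entropy $T_0$ with the dyadic odometer as a factor. Any sequence $(p_n)$ of powers of $2$ then provides sets $B_n$. We put $t_n=\lceil\sqrt{h_n}\rceil$ and choose $p_n$ and $w_n$ by induction. For odd $n$ we make the stage long.

Let $n$ be even. Take a large power of two $p_n$ and put $q=q_np_n$. Let $E$ be the entropy of the $\cP_n$-name over the times $[0,q)$, for the normalized measure on $B_{n+1}$. On the level $T_0^iB_{n+1}$, $0\le i<q$, the name over $[-i,q-i)$ has the same distribution. Averaging over $i$ and using concavity of entropy, we get
\[
E\le \mathrm H_{\mu_0}\Bigl(\bigvee_{|i|<q}T_0^{i}\cP_n\Bigr)=o(p_n)\qquad\text{as }p_n\to\infty .
\]
By Markov's inequality, at most $\exp(2^nE)$ names cover a proportion at least $1-2^{-n}$ of $B_{n+1}$. Let $w_n(b)$ be the name of $b$ if it is one of these, and an extra symbol $*$ otherwise. For $p_n$ large enough, $p_n\ge h_n$ and $\log|\Lambda_n|\le p_n/h_n$. This gives (H1) and (H2).

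By the Borel--Cantelli lemma, almost every point has the label $*$ at only finitely many stages. Let $x=(b,r)$ and $x'=(b',r')$ be two such points of $\cT_{n_0}$, with $c_n(x)=c_n(x')$ for all $n\ge n_0$. For $n\ge n_0$ put $i=\sum_{k=n_0}^nj_k(x)q_k<q_{n+1}$. The points $T_0^{-i}b$ and $T_0^{-i}b'$ belong to $B_{n+1}$ and have the same label. For large even $n$, it follows that $b$ and $b'$ are in the same atom of $\cP_n$. Hence $b=b'$ and $x'=T^{r'-r}x$, which is (H3). \qed

\subsection{A zero-one law}
From now on $U$ acts on $(Z_U,\nu_U)$, $V$ acts on $(Z_V,\nu_V)$, and $W=U\times V$ acts on the product space $(Z,\nu)$.

\begin{lemma}\label{lem:01}
Let $U,V$ be totally ergodic with $W$ ergodic.
\begin{itemize}
\item[\rm(i)] $W$ is totally ergodic.
\item[\rm(ii)] Let $\cR\subset Z_U\times Z_V\times Z_V$ have positive measure and be invariant under $U\times V\times V$. If its sections $\cR_u$ are equivalence relations on $Z_V$, then $\cR$ has full measure.
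\end{itemize}
\end{lemma}

\begin{proof}
The groups of eigenvalues of $U$ and $V$ meet only in $1$. They contain the eigenvalues of $U^N$ and of $V^N$ respectively, so $U^N\times V^N$ is ergodic. This is (i).

The eigenvalues of $V\times V$ are those of $V$. The invariant functions of $U\times(V\times V)$ are spanned by products of eigenfunctions with inverse eigenvalues, so they do not depend on $u$. Hence almost all $\cR_u$ agree, modulo null sets, with one $V\times V$-invariant equivalence relation. The measure of the class of $v$ is an invariant function, so it is a positive constant. Thus finitely many classes cover almost all of $Z_V$, and $V$ permutes them. By total ergodicity there is only one.
\end{proof}

\section{A proposition which implies Theorem \ref{thm:maps}}
For the rest of the paper we fix admissible data, and offsets for which the conclusions of Lemmas \ref{lem:chain}, \ref{lem:config} and \ref{lem:wm} hold.

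\begin{proposition}\label{prop:main}
Let $U,V$ be totally ergodic with $W=U\times V$ ergodic, and let $(x,y):Z\to X^2$ be a Kakutani map from $W$ to $T\times T$. Then, outside a null set, the $T$-orbit of $x(u,v)$ depends only on $u$, or it depends only on $v$.
\end{proposition}

The proof occupies Section \ref{sec:proof}. We first derive the results stated above. We use a theorem of K.~Schmidt \cite{Sch}: if the Birkhoff sums $S_N\varphi$, $N\ge1$, of a measurable real function $\varphi$ under a transformation $U$ form a tight family, then $\varphi=g\circ U-g$ for some measurable real $g$.

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Write $\Phi=(x_1,\dots,x_d)$. Any two distinct coordinates form a Kakutani map to $T\times T$. By Proposition \ref{prop:main}, $\{1,\dots,d\}=I\sqcup J$ and $x_i=T^{\alpha_i}f_i$. Here $\alpha_i:Z\to\Z$ is measurable, and $f_i$ is a function of $u$ for $i\in I$ and of $v$ for $i\in J$. It is obtained by freezing the other variable in $x_i$ at a typical value. The law of $f_i$ is absolutely continuous, because the $T$-saturation of a null set is null. We have $f_i\circ W=T^{\varphi_i}f_i$ for an integer valued function $\varphi_i$ of the same variable, and
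\begin{equation}\label{eq:cohom}
\tau=\varphi_i+\alpha_i\circ W-\alpha_i .
\end{equation}

\smallskip\noindent\emph{Case 1: $J$ is empty.}
Put $\delta_i=\alpha_i-\alpha_1$. By \eqref{eq:cohom}, $\delta_i\circ W-\delta_i$ depends only on $u$. So the set $\{(u,v,v'):\delta_i(u,v)=\delta_i(u,v')\}$ is invariant. It has positive measure, since $\delta_i$ takes countably many values. By Lemma \ref{lem:01}, $\delta_i$ depends only on $u$. Hence $\Phi(u,v)=R^{\alpha(u,v)}\Psi(u)$ for some $\alpha$ and $\Psi$. Moving $\Psi(u)$ along its orbit, we arrange that the smallest median of $\alpha(u,\cdot)$ is $0$. The law of $\Psi$ is absolutely continuous, and $\Psi(Uu)=R^{\varphi(u)}\Psi(u)$ with
\[
\varphi(u)+\alpha(Uu,Vv)=\alpha(u,v)+\tau(u,v)\ge\alpha(u,v).
\]
Comparing medians in $v$ gives $\varphi\ge0$. The same identity shows that $S_N\varphi/N\to\lambda$ in probability. By the ergodic theorem for nonnegative functions, $\varphi$ is integrable. This is (a). If $I$ is empty we get (b) in the same way.

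\smallskip\noindent\emph{Case 2: $I$ and $J$ are nonempty.}
Take $i\in I$ and $j\in J$. By \eqref{eq:cohom}, the differences $S_N\varphi_i-S_N\varphi_j$ form a tight family. Let $a_N$ be a median of $S_N\varphi_j$. The two sums are independent, so for all $C>0$
\[
\nu\{|S_N\varphi_i-a_N|>C\}\le2\,\nu\{|S_N\varphi_i-S_N\varphi_j|>C\}.
\]
Thus $S_N\varphi_i-a_N$ is tight, and then so is $S_N\varphi_j-a_N$. By the cocycle identity, $a_{N+N'}-a_N-a_{N'}$ is bounded. Therefore $a_N=\kappa N+O(1)$ for some real $\kappa$, and \eqref{eq:cohom} gives $\kappa=\lambda$. By Schmidt's theorem,
\[
\varphi_i=\lambda+g_i\circ U-g_i,\qquad\varphi_j=\lambda+g_j\circ V-g_j .
\]
Since $\varphi_i$ and $\varphi_j$ are integer valued, $\exp(-2\pi\sqrt{-1}\,\lambda)$ is an eigenvalue of both $U$ and $V$. So $\lambda$ is an integer. Then $g_i$ and $g_j$ are constant modulo $1$, and we may take them integer valued.

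For every $i\in I\cup J$, replace $f_i$ by $T^{-g_i}f_i$ and $\alpha_i$ by $\alpha_i+g_i$. Now all the $\varphi_i$ equal $\lambda$. By \eqref{eq:cohom} and ergodicity, the $\alpha_i$ differ by constants, which we absorb into the $f_i$. Put $F=(f_i)_{i\in I}$ and $F'=(f_j)_{j\in J}$. The law of $F$ is absolutely continuous and invariant under $(T^\lambda)^{\times I}$. Since $T$ is weakly mixing, this law is the product measure. The same holds for $F'$, and we have (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rank} and \ref{thm:class}]
We show that $T$ is product superrigid. By Section \ref{sec:towers} and Lemma \ref{lem:data}, this gives Theorem \ref{thm:rank} and the existence part of Theorem \ref{thm:class}.

First let $k=2$, and extend the equivalence $\Phi$ from $U\times V$ to $R$ as in Section \ref{sec:maps}. Both $U$ and $V$ are nonatomic. In case (a) of Theorem \ref{thm:maps}, the points $(u,v)$ and $(u,v')$ would lie on one $W$-orbit for almost all $u,v,v'$, which is impossible. Case (b) is excluded in the same way. So $\Psi=F\times F'$ is a factor map from $W$ onto $R^\lambda$. On a set of full measure, $\Psi(z)$ and $\Psi(z')$ lie on one $R$-orbit only if $z'=W^iz$ for some $i$, and then $\Psi(z')=R^{\lambda i}\Psi(z)$. As $R$ is aperiodic, $\Psi$ is injective, hence an isomorphism of measure spaces. So for almost every $z$ there is $z'$ in that set with $\Psi(z')=R\Psi(z)$. This gives $\lambda i=1$, so $\lambda=1$. Thus $F$ and $F'$ are isomorphisms onto $T^{\times I}$ and $T^{\times J}$.

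For general $k$, Lemma \ref{lem:01}(i) allows us to take $U=U_l$ and to let $V$ be the product of the other factors. The choice $l=1$ gives $\Phi=R^\alpha\Psi$ with $\Psi$ an isomorphism. Applying the case $k=2$ to $\Psi$ and any $l$, we get $\Psi=R^{\beta_l}\Psi_l$ with $\Psi_l$ a product isomorphism. The function $\beta_l$ is invariant, hence constant. So some set $I_l$ of coordinates of $\Psi$ is an isomorphism from $U_l$ onto $T^{\times I_l}$. The sets $I_l$ are disjoint because the $u_l$ are independent. They cover $\{1,\dots,d\}$, because a remaining coordinate would be independent of $(u_1,\dots,u_k)$.

It remains to treat positive entropy. T.~Austin \cite{Aus} proved that every ergodic transformation is the product of a Bernoulli shift and a transformation of arbitrarily small entropy. So a weakly mixing $S$ of positive entropy has a nontrivial Bernoulli direct factor $B$. After splitting $B$, we may assume that its entropy is smaller than that of $S$. Then $S\times S\cong B\times V$ with $V$ nontrivial and weakly mixing, and $B$ is not a Cartesian power of $S$. So $S$ is not product superrigid.
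\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
If $T\times T$ were LB, it would be equivalent to an ergodic product of two irrational rotations, and $T$ would be isomorphic to a rotation. So $T^{\times d}$ is not LB for any $d\ge2$, and $k=1$ is impossible.

For $k\ge2$ we argue by induction on $k$. Apply Theorem \ref{thm:maps} with $U$ the first factor and $V$ the product of the others. Case (a) has just been excluded, and case (b) is covered by the induction hypothesis. In case (c), $T^{\times I}$ is a Kakutani factor of $U$, so $|I|=1$ and $T$ is LB. Moreover $T^{\times(d-1)}$ is a Kakutani factor of $V$, so $d-1\le k-1$. This inequality is trivial for $d=2$ and holds by induction otherwise.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

\subsection{Reduction to a positive clock}
By Lemma \ref{lem:01}(i) we may replace $U,V,\tau$ by $U^N,V^N,\tau_N$, and so assume that $\lambda>1$. As in Loynes' construction \cite{Loy}, put
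\[
\beta(z)=\sup_{j\ge0}\sum_{i=1}^j\bigl(1-\tau(W^{-i}z)\bigr).
\]
This function is finite by the ergodic theorem, and $\beta\circ W=\max(0,\beta+1-\tau)$. The map $(T^\beta x,T^\beta y)$ has clock $\tau+\beta\circ W-\beta=\max(\tau-\beta,1)$, which is integrable. The orbit of $x$ has not changed. So we assume from now on that $\tau\ge1$. Then $\lambda\ge1$ and, by \eqref{eq:density},
\begin{equation}\label{eq:law}
(x,y)_*\nu\le\lambda\,(\mu\times\mu).
\end{equation}
When $x(z),y(z)\in\cT_m$ we put
\[
D_m(z)=r_m(x(z))-r_m(y(z)).
\]
The points $x$ and $y$ have the same clock. So $D_m$ is constant along an orbit of $W$ as long as each of them stays in one passage through $\cT_m$.

\subsection{A four point identity passes to the next stage}
Let $\mathbf z=(z_1,\dots,z_4)\in Z^4$, and write $x_k=x(z_k)$, $y_k=y(z_k)$. We say that $\mathbf z$ is \emph{$m$-closed} if
\[
D_m(z_1)-D_m(z_2)-D_m(z_3)+D_m(z_4)=0 .
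\]
We say that $\mathbf z$ is \emph{$m$-balanced} if the $8$-tuple
\begin{equation}\label{eq:tuple}
\bigl(c_m(x_1),c_m(y_2),c_m(y_3),c_m(x_4),\ \ c_m(y_1),c_m(x_2),c_m(x_3),c_m(y_4)\bigr)
\end{equation}
is balanced. By \eqref{eq:levels}, a quadruple which is $m$-closed and $m$-balanced is $(m+1)$-closed. Let $A_m$ be the set of quadruples which are $m$-closed but not $m$-balanced. We let $W$ act diagonally on $Z^4$.

\begin{lemma}\label{lem:step}
For all large $m$, all $N\ge h_{m+1}$ and every probability measure $P$ on $Z^4$ whose four marginals are $\nu$,
\[
\frac1N\sum_{i=0}^{N-1}P(W^{-i}A_m)\le17\lambda\eta_m .
\]
\end{lemma}

\begin{proof}
Fix $\mathbf z$ and consider the times $i\in[0,N)$ with $W^i\mathbf z\in A_m$. Group them according to the eight passages through $\cT_{m+1}$ which contain the points $x(W^iz_k)$ and $y(W^iz_k)$. Each of these points moves forward and meets at most $\tau_N(z_k)/h_{m+1}+2$ passages. So the number of groups is at most
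\[
9+\frac2{h_{m+1}}\sum_{k=1}^4\tau_N(z_k).
\]

Within one group, the eight labels and the four values of $D_{m+1}$ are constant. Write $(a_1,\dots,a_4,b_1,\dots,b_4)$ for the tuple \eqref{eq:tuple} of $W^i\mathbf z$. Since $W^i\mathbf z$ is $m$-closed, \eqref{eq:levels} shows that $\sum\theta_m(a_k)-\sum\theta_m(b_k)$ is constant modulo $H_m$ on the group. List the times of the group in increasing order, and keep the first one and then every $H_m$-th one. Between two kept times each point advances by at least $H_m$, because $\tau\ge1$, so its slot strictly increases. The kept tuples therefore form a chain. By Lemma \ref{lem:chain}, the group has at most $H_m\eta_mp_m=\eta_mh_{m+1}$ elements.

Multiplying the two bounds and integrating, we see that the sum in the statement is at most $\eta_m(9h_{m+1}+8\lambda N)\le17\lambda\eta_mN$.
\end{proof}

\subsection{Reading $D_n$ from short names}
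\begin{lemma}\label{lem:read}
There is an integer $K\ge2\lambda+1$ with the following property. For all large $n$ there are measurable maps $\mathbf u:Z_U\to\{1,\dots,K^{h_n}\}$ and $\mathbf v:Z_V\to\{1,\dots,K^{h_n}\}$, and an integer valued function $G$, such that
\begin{equation}\label{eq:read}
D_n(u,v)=G\bigl(\mathbf u(u),\mathbf v(v)\bigr)
\end{equation}
on a set of measure at least $99/100$.
\end{lemma}

\begin{proof}
Choose $m_0$ so large that Lemma \ref{lem:step} applies for $m\ge m_0$, that $17\lambda\sum_{m\ge m_0}\eta_m\le1/200$, and that $D_{m_0}$ is defined outside a set of measure $1/800$. Then choose finite partitions $\cU$ of $Z_U$ and $\cV$ of $Z_V$ such that $D_{m_0}$ agrees with a $\cU\times\cV$-measurable function outside a set of measure $1/400$. Take $K\ge\max(|\cU|,|\cV|,2\lambda+1)$.

Let $n>m_0$ and $N=h_n$. Choose a $\cU\times\cV$-name of length $N$ according to $\nu$, and then two conditionally independent points $z,z'$ with this name. The quadruple $\mathbf z=(z,z',z',z)$ has marginals $\nu$, and $W^i\mathbf z$ is $m$-closed if and only if $D_m(W^iz)=D_m(W^iz')$. For each $i\in[0,N)$ it is $m_0$-closed with probability at least $1-1/200$. If it is $m_0$-closed but not $n$-closed, it belongs to some $A_m$ with $m_0\le m<n$. Summing Lemma \ref{lem:step} over these $m$, we find $i\in[0,N)$ such that $D_n(W^iz)=D_n(W^iz')$ with probability at least $99/100$.

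Let $G$ assign to a name the most likely value of $D_n\circ W^i$ given that name. The probability of the most likely value is at least the probability that two independent samples agree. So $G$ gives the correct value with probability at least $99/100$. We let $\mathbf u(u)$ be the $\cU$-name of $U^{-i}u$ and $\mathbf v(v)$ be the $\cV$-name of $V^{-i}v$, both of length $N$.
\end{proof}

\subsection{Separation of variables at a long stage}
\begin{lemma}\label{lem:long}
For all large long stages $n$ there are measurable functions $f:Z_U\to\Z$ and $g:Z_V\to\Z$ such that
\[
\nu\{(u,v):D_{n+1}(u,v)=f(u)+g(v)\}\ge p_n^{-o(1)} .
\]
\end{lemma}

\begin{proof}
We use $M,L$ from Section \ref{sec:comb} and $K,\mathbf u,\mathbf v,G$ from Lemma \ref{lem:read}, and we write $p=p_n$, $H=H_n$. Two slots are \emph{near} if they differ by less than $KL$. For $u\in Z_U$, let $\cL(u)$ be the set of slots $j$ such that
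\[
\nu_V\bigl\{v':\ j\text{ is near }j_n(x(u,v'))\text{ or near }j_n(y(u,v'))\bigr\}\ge M^{-2}.
\]
Summing over $j$ gives $|\cL(u)|\le4KLM^2$. Define $\cL'(v)$ in the same way, with the two variables exchanged.

\medskip\noindent\textbf{Claim.} For large long $n$, we have $j_n(x(u,v))\in\cL(u)\cup\cL'(v)$ on a set of measure at least $2/3$. The same holds for $y$.
\medskip

Exchanging $x$ and $y$ changes only the signs of $D_n$ and $G$, so it is enough to treat $x$. Call $z$ \emph{regular} if:
\begin{itemize}
\item $j_n(x(z))$ and $j_n(y(z))$ are defined and at most $p-KL$;
\item $\tau_{LH}(z)\le2\lambda LH$;
\item \eqref{eq:read} holds at $W^{sH}z$ for at least $L/2$ values of $s\in\{0,\dots,L-1\}$.
\end{itemize}
The first two conditions fail on a set of measure $o(1)$, by \eqref{eq:L}, \eqref{eq:law} and the ergodic theorem. The third fails on a set of measure at most $2/100$, by Markov's inequality. Suppose that the Claim fails for a large $n$. Then the set $\Gamma$ of regular points $(u,v)$ with $j_n(x(u,v))\notin\cL(u)\cup\cL'(v)$ has measure at least $3/10$.

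Choose $u_1,\dots,u_M,v_1,\dots,v_M$ independently, and put $z_e=(u_k,v_l)$ for $e=(k,l)$. Let $\Sigma$ be the set of $e$ such that $z_e\in\Gamma$ and $j_n(x(z_e))$ is near none of the slots
\[
j_n(y(z_e)),\qquad j_n(x(z_{e'})),\quad j_n(y(z_{e'}))\qquad(e'\ne e).
\]
Fix $e$. We bound the probability that $z_e\in\Gamma$ and $e\notin\Sigma$.
\begin{itemize}
\item There are fewer than $2M$ entries $e'$ which share an index with $e$. Given $z_e\in\Gamma$, each of them produces a near slot with probability less than $M^{-2}$, by the definition of $\cL$ and $\cL'$.
\item For any other $e'\ne e$, the point $z_{e'}$ is independent of $z_e$. By \eqref{eq:law}, it produces a near slot with probability at most $4\lambda KL/p$.
\item By \eqref{eq:law}, the slot $j_n(y(z_e))$ is near $j_n(x(z_e))$ with probability at most $2\lambda KL/p$.
\end{itemize}
The total is at most $2/M+4\lambda KLM^2/p=o(1)$. So the expectation of $|\Sigma|$ exceeds $M^2/5$, and we fix a sample with $|\Sigma|\ge M^2/5$.

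From this sample we build a $K$-configuration. Put $\mathbf u_k(s)=\mathbf u(U^{sH}u_k)$ and $\mathbf v_l(s)=\mathbf v(V^{sH}v_l)$, and reduce $G$ modulo $H$. For $e\in\Sigma$, let $d_e$ be the residue of $D_{n+1}(z_e)$. Let $I_e$ and $J_e$ be the intervals of $KL$ slots starting at $j_n(x(z_e))$ and at $j_n(y(z_e))$. The definition of $\Sigma$ gives the required disjointness. For $0\le s<L$ put
\[
a_s=j_n\bigl(x(W^{sH}z_e)\bigr),\qquad b_s=j_n\bigl(y(W^{sH}z_e)\bigr).
\]
Since $z_e$ is regular and $KL\ge2\lambda L+1$, both points stay in their initial passages through $\cT_{n+1}$, with $a_s\in I_e$ and $b_s\in J_e$. In particular $D_{n+1}(W^{sH}z_e)=D_{n+1}(z_e)$. Since $\tau\ge1$, the sequences $(a_s)$ and $(b_s)$ are strictly increasing. We keep the triples $(s,a_s,b_s)$ for which \eqref{eq:read} holds at $W^{sH}z_e$. There are at least $L/2$ of them, and for each of them \eqref{eq:levels} gives
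\[
D_{n+1}(z_e)=(a_s-b_s)H+\theta_n(a_s)-\theta_n(b_s)+G\bigl(\mathbf u_k(s),\mathbf v_l(s)\bigr).
\]
So the configuration is satisfied. By Lemma \ref{lem:config} this happens at only finitely many stages, and the Claim follows.

\medskip
Let $\ell=4KLM^2H$, which is $p^{o(1)}$ by \eqref{eq:L}. The slots of $\cL(u)$ contain at most $\ell$ levels of $\cT_{n+1}$, and we enumerate them by $\ell$ measurable functions of $u$. We do the same for $\cL'(v)$. On a set of measure at least $1/3$, each of $r_{n+1}(x)$ and $r_{n+1}(y)$ equals one of these $2\ell$ functions of a single variable. Some pair of functions therefore works on a set of measure at least $1/(12\ell^2)$. Their difference has the form $f(u)+g(v)$, where $f$ or $g$ may be zero.
\end{proof}

\subsection{End of the proof}
\paragraph{Step 1: rectangles which are balanced at all large stages.}
Choose $u,u',v,v'$ independently, and let $P$ be the law of the rectangle
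\[
\mathbf z=\bigl((u,v),(u,v'),(u',v),(u',v')\bigr).
\]
Let $n$ be a large long stage and let $E_0$ be the set in Lemma \ref{lem:long}. By two applications of the Cauchy--Schwarz inequality, all four corners belong to $E_0$ with probability at least $\nu(E_0)^4\ge p_n^{-o(1)}$. In that case $\mathbf z$ is $(n+1)$-closed. On the other hand $P$ is $W$-invariant, so Lemma \ref{lem:step} and \eqref{eq:tail} give
\[
\sum_{m>n}P(A_m)\le17\lambda C\,p_n^{-\gamma/1000}.
\]
For $n$ large enough this is smaller than $\nu(E_0)^4$. Hence, with positive probability, $\mathbf z$ is $m$-closed and $m$-balanced for all $m>n$.

The points $z_1$ and $z_4$ are independent. By \eqref{eq:law}, any two of the columns $c_m(x_1)$, $c_m(y_1)$, $c_m(x_4)$, $c_m(y_4)$ coincide with probability at most $\lambda/p_m$. This bound is summable, so almost surely these four columns are distinct for all large $m$. If \eqref{eq:tuple} is balanced, we then have $\{c_m(x_1),c_m(x_4)\}=\{c_m(x_2),c_m(x_3)\}$. Write $\chi_m(u,v)=c_m(x(u,v))$. We have shown that, on an event of positive probability, for every large $m$ one of the following holds:
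\begin{align}
\chi_m(u,v)&=\chi_m(u,v')\quad\text{and}\quad\chi_m(u',v)=\chi_m(u',v');\label{eq:U}\\
\chi_m(u,v)&=\chi_m(u',v)\quad\text{and}\quad\chi_m(u,v')=\chi_m(u',v').\label{eq:V}
\end{align}

\paragraph{Step 2: the alternative depends only on the stage.}
Put
\[
a_m(u',v')=\nu_V\{v:\chi_m(u',v)=\chi_m(u',v')\},\qquad
b_m(u',v')=\nu_U\{u:\chi_m(u,v')=\chi_m(u',v')\}.
\]
The points $(u',v)$ and $(u,v')$ are independent, so
\[
\int a_mb_m\,d\nu\le P\{\chi_m(u',v)=\chi_m(u,v')\}\le\lambda/p_m .
\]
Hence $\int\min(a_m,b_m)\,d\nu\le\sqrt{\lambda/p_m}$, and $\sum_m\min(a_m,b_m)$ is finite almost everywhere. Fix $(u',v')$ for which this sum is finite and the section of the event of Step 1 has positive measure.

Call $m$ a \emph{$U$-stage} if $a_m\ge b_m$, and a \emph{$V$-stage} otherwise. The set of $(u,v)$ satisfying \eqref{eq:U} has measure at most $a_m$, and the set satisfying \eqref{eq:V} has measure at most $b_m$. By the Borel--Cantelli lemma, almost every point of the section satisfies \eqref{eq:U} at all large $U$-stages and \eqref{eq:V} at all large $V$-stages. So there are $m_1$ and a set $E\subset Z$ of positive measure such that, for $(u,v)\in E$ and $m\ge m_1$, we have $x(u,v)\in\cT_m$ and
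\begin{equation}\label{eq:E}
\chi_m(u,v)=\begin{cases}\chi_m(u,v')&\text{if $m$ is a $U$-stage},\\ \chi_m(u',v)&\text{if $m$ is a $V$-stage}.\end{cases}
\end{equation}

\paragraph{Step 3: all large stages are of the same kind.}
Suppose not. Then there is an infinite set $\mathcal M$ of integers $m>m_1$ such that $m-1$ is a $U$-stage and $m$ is a $V$-stage. The set
\[
E'=\{(u,\tilde u,v):\ (u,v)\in E,\ (\tilde u,v)\in E\}
\]
has positive measure. We claim that at almost every point of $E'$,
\begin{equation}\label{eq:close}
r_m(x(u,v))-r_m(x(\tilde u,v))=o(h_m)\qquad(m\in\mathcal M,\ m\to\infty).
\end{equation}

By the ergodic theorem we may assume that $\tau_i(u,v)$ and $\tau_i(\tilde u,v)$ are both $\lambda i+o(i)$, and that the return times to $E'$ under $U\times U\times V$ have a positive density. In particular every large real number $N$ is within $o(N)$ of a return time. By \eqref{eq:E}, at time $0$ and at every return time the two points $x(U^iu,V^iv)$ and $x(U^i\tilde u,V^iv)$ have the same column of stage $m$, for every $m\in\mathcal M$.

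Let $s,\tilde s\in[0,H_m)$ be their positions inside their common slot at time $0$. By \eqref{eq:levels}, the left side of \eqref{eq:close} equals $s-\tilde s$. Suppose that $s-\tilde s\ge\eps H_m$ for some $\eps\in(0,1)$ and infinitely many $m\in\mathcal M$; the opposite sign is symmetric. Choose a return time $i$ with
\[
\lambda i=H_m-s+\eps H_m/2+o(H_m).
\]
For large $m$, at time $i$ the second point is still in its slot. The first point has passed the end of its slot by less than $H_m$ steps, so it is in the next slot, or in slot $0$ after slot $p_m-1$, or outside $\cT_{m+1}$. This contradicts the equality of the columns. Since $H_m\sim h_m$, we obtain \eqref{eq:close}.

Now we use that $m-1$ is a $U$-stage. On $E$, the level $r_m(x(u,v))$ differs from
\[
\psi_m(u)=H_{m-1}\,j_{m-1}(x(u,v'))
\]
by less than $H_{m-1}=o(h_m)$. Fix $\eps>0$. By \eqref{eq:close}, almost every point of $E'$ satisfies
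\[
|r_m(x(\tilde u,v))-\psi_m(u)|\le\eps h_m
\]
for all large $m\in\mathcal M$. But $u$ is independent of $(\tilde u,v)$, so by \eqref{eq:law} this inequality holds on a set of measure at most $\lambda(2\eps+1/h_m)$. By Fatou's lemma, $E'$ has measure at most $2\lambda\eps$. Since $\eps$ is arbitrary, this is a contradiction.

\paragraph{Step 4: conclusion.}
Assume that all large $m$ are $U$-stages; the other case is symmetric. If $(u,v)$ and $(u,\tilde v)$ belong to $E$, then by \eqref{eq:E} the points $x(u,v)$ and $x(u,\tilde v)$ have the same column at all large stages. By (H3) and \eqref{eq:law}, the set
\[
\cR=\{(u,v,\tilde v):\ x(u,v)\text{ and }x(u,\tilde v)\text{ lie on one $T$-orbit}\}
\]
has positive measure. It is invariant under $U\times V\times V$, and its sections are equivalence relations. By Lemma \ref{lem:01} it has full measure. So the orbit of $x(u,v)$ depends only on $u$, and Proposition \ref{prop:main} is proved. \qed

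\end{document}
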